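\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}

\begin{document}

\title{General solution and completeness of the hydrodynamic reductions of the heavenly equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain all nondegenerate strictly hyperbolic $n$-component reductions of Pleba\'nski's first heavenly equation from a linear Fredholm equation, and give a closed formula for the resulting $n$-phase solutions. We also find all pairs of conservation laws which turn a given Egorov system into such a reduction. We then prove that the reductions are complete: every real analytic solution is approximated, on a fixed neighbourhood of a given point, by algebraic $n$-phase solutions with an error $O(e^{-c\sqrt n})$. The order $\sqrt n$ in the exponent cannot be improved. The examples involve the sinh-Gordon equation, superpositions of plane waves and the equations of associativity.
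\end{abstract}

\newpage

\section{Introduction}

The subject of this paper is Pleba\'nski's first heavenly equation,
\begin{equation}
\Omega_{xy}\Omega_{zt}-\Omega_{xt}\Omega_{zy}=1.
\label{H}
\end{equation}
Its solutions are the potentials of self-dual Ricci-flat metrics \cite{Pleb}, which have signature $(2,2)$ when $\Omega$ is real. The equation has been integrated by twistor methods \cite{Pen}, by $\bar\partial$-dressing \cite{BK} and by inverse scattering \cite{MS}.

Ferapontov and Pavlov \cite{FP} applied to (\ref{H}) the method of hydrodynamic reductions \cite{GT}. In terms of
$$
M=\begin{pmatrix}a&p\\ q&b\end{pmatrix}
=\begin{pmatrix}\Omega_{xy}&\Omega_{xt}\\ \Omega_{zy}&\Omega_{zt}\end{pmatrix}
$$
the equation reads
\begin{equation}
a_z=q_x,\quad p_z=b_x,\quad a_t=p_y,\quad q_t=b_y,\qquad \det M=1.
\label{QL}
\end{equation}
An $n$-component reduction consists of three commuting flows
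\begin{equation}
R^i_z=\mu^i(R)R^i_x,\qquad R^i_y=w^i(R)R^i_x,\qquad R^i_t=v^i(R)R^i_x,\qquad i=1,\dots,n,
\label{flows}
\end{equation}
and a matrix $M(R)$ which solves (\ref{QL}) on every solution of (\ref{flows}). We write $\partial_i=\partial/\partial R^i$, and call a reduction {\it regular} if the $\mu^i$ are pairwise distinct, $(w^i,v^i)\ne0$ and $\partial_iM\ne0$. A potential $\Omega$ coming from a regular reduction is an {\it $n$-phase solution}. It is defined up to the addition of a function of $\bx=(x,z)^T$ and a function of $\by=(y,t)^T$. We put $X=(\bx,\by)$.

The main result of \cite{FP} is that the reductions have the Egorov property and are governed by a nonlinear involutive system, whose general solution contains $3n$ functions of one variable. Particular solutions of this system were found there. Its analogue for the second heavenly equation was derived in \cite{FK}, and the four-dimensional equations $F(\mathrm{Hess}\,\Omega)=0$ with equally many reductions were classified in \cite{DF,FKN}. The closest recent work is that of Ferapontov and Vermeeren \cite{FV}. They simplify the governing system by means of first integrals, give it a variational formulation, and note that it is not Darboux integrable. They also list the local density of $n$-phase solutions among the attributes of the method. We know of no proof of this property for (\ref{H}).

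In this paper we solve the governing system and determine how much of the solution space of (\ref{H}) it captures. The results are as follows:

--- we characterise the Egorov systems which have a pair of conservation laws with $ab-pq=1$, and show that such pairs always form exactly a one-parameter family modulo $SL(2)$. For pairs depending on all $R^i$, this settles the problem posed in Remark 3 of \cite{FP} (Theorem 1, Sect. 2);

--- we express every regular reduction, and its $n$-phase solutions, through a linear Fredholm equation built from the $3n$ arbitrary functions (Theorem 2, Sect. 3);

--- we approximate any real analytic solution of (\ref{H}) by $n$-phase solutions, on a fixed domain, with an error $O(e^{-c\sqrt n})$ (Theorem 3, Sect. 6);

--- we prove that this rate is optimal up to the value of $c$ (Theorem 4, Sect. 7).

Sect. 4 and Sect. 5 contain examples. The solutions of Example 3 are the ones used in the proof of Theorem 3. Example 4 addresses the closing question of \cite{FP}, on the equations of associativity.

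\section{Structure of $n$-component reductions}

Let $n\ge2$ and
$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sk{u}{u'}=u^TJu'.
$$
For a regular reduction, equations (\ref{QL}) give $\partial_iM=g_i\,(1,\mu^i)^T(w^i,v^i)$ with $g_i\ne0$. Replacing $R^i$ by $-R^i$ if necessary, we may assume that $g_i=H_i^2$. Then
\begin{equation}
\partial_iM=\varphi_i\chi_i^T,\qquad \varphi_i=H_i(1,\mu^i)^T,\quad \chi_i=H_i(w^i,v^i)^T.
\label{dM}
\end{equation}
Differentiating $\det M=1$ we get $\chi_i^TM^{-1}\varphi_i=0$. Hence
\begin{equation}
\lambda_i\chi_i^T=\varphi_i^TJM
\label{chi}
\end{equation}
for some nonvanishing functions $\lambda_i$. The vectors $\varphi_i$ are pairwise independent, and by (\ref{chi}) so are the $\chi_i$.

The flows (\ref{flows}) commute if and only if, for $j\ne i$, the $\partial_j$-derivative of $(\mu^i,w^i,v^i)$ is proportional to $(\mu^j-\mu^i,w^j-w^i,v^j-v^i)$, see \cite{Ts}. For $\xi_i=(\varphi_i,\chi_i)$ this means that $\partial_j\xi_i=\gamma_{ij}\xi_i+\beta_{ij}\xi_j$ with some coefficients $\gamma_{ij},\beta_{ij}$. The compatibility condition of (\ref{dM}) becomes
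$$
2\gamma_{ij}\varphi_i\chi_i^T-2\gamma_{ji}\varphi_j\chi_j^T+(\beta_{ij}-\beta_{ji})(\varphi_i\chi_j^T+\varphi_j\chi_i^T)=0,
$$
so that $\gamma_{ij}=0$ and $\beta_{ij}=\beta_{ji}$. Applying $\partial_j$ to (\ref{chi}) we now find
$$
(\partial_j\lambda_i)\chi_i+\big[(\lambda_i-\lambda_j)\beta_{ij}-\sk{\varphi_i}{\varphi_j}\big]\chi_j=0.
$$
Therefore $\lambda_i\ne\lambda_j$ and
\begin{equation}
\lambda_i=\lambda_i(R^i),\qquad \partial_j\varphi_i=\beta_{ij}\varphi_j,\qquad
\beta_{ij}=\frac{\sk{\varphi_i}{\varphi_j}}{\lambda_i-\lambda_j},\qquad i\ne j.
\label{GT}
\end{equation}
This is a vector form of the simplified system of \cite{FV}.

Conversely, let (\ref{GT}) hold, and let $\lambda$ be a constant different from all values of the $\lambda_i$. Consider the linear system
\begin{equation}
\partial_i\Psi=\frac{\varphi_i\varphi_i^TJ}{\lambda_i-\lambda}\,\Psi,\qquad \Psi|_{R=0}=1.
\label{Lax}
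\end{equation}
By (\ref{GT}) and (\ref{Lax}), the rows $\chi_i^T=\varphi_i^TJ\Psi/(\lambda_i-\lambda)$ obey $\partial_j\chi_i=\beta_{ij}\chi_j$. Thus $\partial_j(\varphi_i\chi_i^T)$ is symmetric in $i,j$, and (\ref{Lax}) is compatible. Its coefficients are traceless, so $\det\Psi=1$. If the $\lambda_i$ do not vanish, then $M=\Psi(R,0)M_0$ with $M_0\in SL(2,\mathbb R)$ defines a reduction. It is regular wherever the $\varphi_i$ are pairwise independent and have nonzero first components.

Let us now start from a single strictly hyperbolic system $R^i_z=\mu^iR^i_x$, defined on a box containing $R=0$. Suppose that it has the Egorov property, that is,
$$
\frac{\partial_j\mu^i}{\mu^j-\mu^i}=\frac{\partial_i\partial_j\psi}{2\partial_i\psi}
$$
for a function $\psi$ with $\partial_i\psi\ne0$. By a {\it unimodular pair} we mean two conservation laws $a_z=q_x$, $p_z=b_x$ with $ab-pq=1$.

We may assume that $\partial_i\psi=H_i^2$. Then $\varphi_i=H_i(1,\mu^i)^T$ satisfies $\partial_j\varphi_i=\beta_{ij}\varphi_j$ with symmetric $\beta_{ij}=\partial_jH_i/H_j$. A unimodular pair has $\partial_iM=\varphi_i\chi_i^T$ for some vectors $\chi_i$, and cross-differentiation gives $\partial_j\chi_i=\beta_{ij}\chi_j$. As before, $\chi_i^T=\kappa_i\varphi_i^TJM$, where $\kappa_i$ is now allowed to vanish. Substitution yields
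\begin{equation}
\partial_j\kappa_i=0,\qquad \beta_{ij}(\kappa_j-\kappa_i)=\kappa_i\kappa_j\sk{\varphi_i}{\varphi_j}.
\label{kappa}
\end{equation}
If no $\kappa_i$ vanishes, this is (\ref{GT}) with $\lambda_i=1/\kappa_i$.

Suppose that (\ref{GT}) holds, so that $\beta_{ij}\ne0$, and take any unimodular pair. If some $\kappa_i(R^i)$ has a zero, then (\ref{kappa}) gives $\kappa_j\equiv0$ for $j\ne i$, and then $\kappa_i\equiv0$. In this case $M$ is constant. Otherwise $1/\kappa_i-1/\kappa_j=\lambda_i-\lambda_j$. Then $1/\kappa_i=\lambda_i-\lambda$ with a constant $\lambda$, and $M$ solves the differential equations (\ref{Lax}). Writing (\ref{GT}) in terms of $\mu^i$ and $\psi$, we have proved the following.

\medskip
{\bf Theorem 1.} {\it A strictly hyperbolic Egorov system with $n\ge2$ has a unimodular pair with all $\partial_iM\ne0$ if and only if there are functions $\lambda_i(R^i)$ such that
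$$
(\lambda_i-\lambda_j)\,\partial_j\mu^i=(\mu^j-\mu^i)^2\,\partial_j\psi,\qquad i\ne j.
$$
In this case its nonconstant unimodular pairs are exactly $M=\Psi(R,\lambda)M_0$, where $M_0\in SL(2,\mathbb R)$ and $\lambda$ is a real constant outside the ranges of the $\lambda_i$. Different $(\lambda,M_0)$ give different pairs, and each pair extends the system to a regular reduction of (\ref{H}).}

\section{The general $n$-component reduction}

Let $I_1,\dots,I_n$ be compact intervals with $0$ in their interiors, and let $\cB=I_1\times\dots\times I_n$. Our data are a matrix $M_0\in SL(2,\mathbb R)$ and smooth functions
$$
\lambda_i:I_i\to\mathbb R\setminus\{0\},\qquad \alpha_i:I_i\to\mathbb R^2,
$$
such that the sets $\lambda_i(I_i)$ are disjoint. These are the $3n$ functions of \cite{FP}. We shall solve (\ref{GT}) with the Goursat conditions
\begin{equation}
\varphi_i(0,\dots,R^i,\dots,0)=\alpha_i(R^i).
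\label{Gou}
\end{equation}
By Sect. 2, every regular reduction on $\cB$ solves a problem of this kind. The solution is unique. Indeed, the maximum $\delta(r)$ of the difference of two solutions over $\sum|R^i|\le r$ satisfies $\delta(r)\le C\int_0^r\delta$. The same argument applies to the linear system $\partial_jf_i=\beta_{ij}f_j$.

The plan of solving one-dimensional problems along the characteristics and then joining them follows Krichever's treatment of the chiral field \cite{Kr}. We carry it out by dressing \cite{Za}, with a kernel determined by an operator identity in the sense of \cite{Sa}. The differentiation with respect to endpoints is familiar from the theory of integrable kernels \cite{IIKS,TW}.

\medskip
{\bf The kernel.} Introduce the operators
$$
(T_if)(s)=\lambda_i(s)f(s)-\int_0^s\sk{\alpha_i(s)}{\alpha_i(r)}f(r)\,dr.
$$
They act on vector functions componentwise. For complex $\lambda\notin\lambda_i(I_i)$, the Volterra equation $(T_i-\lambda)h_i=\alpha_i$ has a unique solution $h_i(s,\lambda)$. It is holomorphic in $\lambda$, and $h_i=-\alpha_i/\lambda+O(\lambda^{-2})$ at infinity. Put $K_{ii}=0$ and
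\begin{equation}
K_{ij}(s,r)=\frac1{2\pi\ii}\oint\sk{h_i(s,\lambda)}{h_j(r,\lambda)}\,d\lambda,\qquad i\ne j,
\label{K}
\end{equation}
where the contour encircles $\lambda_i(I_i)$ counterclockwise and leaves $\lambda_j(I_j)$ outside. This kernel is real and smooth. Since the integrand is $O(\lambda^{-2})$, moving the contour through infinity gives $K_{ij}(s,r)=K_{ji}(r,s)$.

Let $T_i$ act in $s$ and $T_j$ in $r$. Writing $T_i-T_j=(T_i-\lambda)-(T_j-\lambda)$ under the integral, we get
\begin{equation}
(T_i-T_j)K_{ij}=\frac1{2\pi\ii}\oint\big(\sk{\alpha_i}{h_j}-\sk{h_i}{\alpha_j}\big)\,d\lambda=\sk{\alpha_i(s)}{\alpha_j(r)}.
\label{Syl}
\end{equation}

\medskip
{\bf The integral equation.} We regard $\alpha$, $h=h(\cdot,0)$ and $\eta=M_0^TJ^Th$ as functions on the disjoint union of the $I_i$, and $K$ as a kernel on it. The point $R^i$ always lies in $I_i$. Set $(f,g)=\sum_i\int_0^{R^i}fg\,ds$. For any function $f$, define $\hat f$ by the Fredholm equation
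\begin{equation}
\hat f(s)=f(s)+\sum_j\int_0^{R^j}K(s,r)\hat f(r)\,dr,
\label{Fred}
\end{equation}
and put $[f]_i=\hat f(R^i)$. Let $\tau(R)=\det(1-K)$ be the Fredholm determinant of (\ref{Fred}). Since $K_{ii}=0$, on the $i$-th coordinate axis we have $\tau=1$ and $[f]_i=f(R^i)$.

We first work on a box around the origin where $\tau\ne0$. Let $G$ be the resolvent kernel, $(1-K)^{-1}=1+G$; it is symmetric. Differentiation of (\ref{Fred}) gives $\partial_j\hat f(s)=G(s,R^j)[f]_j$, and likewise $\partial_jG(s,r)=G(s,R^j)G(R^j,r)$. Also $\partial_i\ln\tau=-G(R^i,R^i)$. Thus, with $\beta_{ij}=G(R^i,R^j)$ and $i\ne j$,
\begin{equation}
\partial_j[f]_i=\beta_{ij}[f]_j,\qquad \partial_i(f,\hat g)=[f]_i[g]_i,\qquad \partial_i\partial_j\ln\tau=-\beta_{ij}^2.
\label{var}
\end{equation}
We claim that the required reduction is
\begin{equation}
\varphi_i=[\alpha]_i,\qquad \chi_i=[\eta]_i,\qquad M=M_0+(\alpha,\hat\eta^T).
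\label{sol}
\end{equation}

By continuity we may assume that all $R^i\ne0$. Let $T=\bigoplus T_i$. Its transpose with respect to $(\,,)$ is
$$
(T^*f)(s)=\lambda_i(s)f(s)+\int_s^{R^i}\sk{\alpha(s)}{\alpha(r)}f(r)\,dr,\qquad s\in I_i.
$$
Let $A$ be the operator with kernel $\sk{\alpha(s)}{\alpha(r)}$. Its diagonal blocks form $T^*-T$, and by (\ref{Syl}) its off-diagonal blocks form $TK-KT^*$. Hence $(1-K)T^*-T(1-K)=A$. Multiplying on both sides by $1+G$ we obtain
\begin{equation}
T^*(1+G)-(1+G)T=\hat A,
\label{id}
\end{equation}
where $\hat A$ has the kernel $\sk{\hat\alpha(s)}{\hat\alpha(r)}$. At the endpoint $s=R^i$ the operator $T^*$ reduces to multiplication by $\lambda_i(R^i)$. Evaluating the kernels in (\ref{id}) at $(R^i,R^j)$ therefore gives $(\lambda_i-\lambda_j)\beta_{ij}=\sk{\varphi_i}{\varphi_j}$. Together with (\ref{var}), this proves (\ref{GT}).

Next, apply (\ref{id}) to $h=T^{-1}\alpha$ and set $s=R^i$. This gives
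$$
\lambda_i[h]_i=W\varphi_i,\qquad W=1-(h,\hat\alpha^T)J.
$$
Since $W^TJM_0=J\big(1+(\hat\alpha,h^T)J\big)M_0=JM$, we get $\lambda_i\chi_i^T=\varphi_i^TJM$. By (\ref{var}), $\partial_iM=\varphi_i\chi_i^T$. Hence $M=\Psi(R,0)M_0$, as claimed.

The condition $\tau\ne0$ is also necessary. Suppose that (\ref{GT}), (\ref{Gou}) has a smooth solution on $\cB$, and that $r\le1$ is the least number for which $\tau$ has a zero in $r\cB$. In the interior of $r\cB$ the solution coincides with (\ref{sol}). So the derivatives $\partial_i\partial_j\ln\tau=-\beta_{ij}^2$, $i\ne j$, are bounded there. Since $\ln\tau$ vanishes on the axes, two integrations show that it is bounded, a contradiction.

\medskip
{\bf The potential.} By Tsarev's theorem \cite{Ts}, the solutions of (\ref{flows}) with all $R^i_x\ne0$ are locally the nonsingular solutions of the equations $x+\mu^iz+w^iy+v^it=f_i/H_i$, where $\partial_jf_i=\beta_{ij}f_j$. By uniqueness, the general solution of the last system is $f_i=[\rho]_i$, where $\rho$ consists of $n$ arbitrary functions of one variable. Put $E(s)=\alpha(s)^T\bx+\eta(s)^T\by-\rho(s)$. The hodograph equations and the potential are then
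\begin{equation}
[E]_i=0,\qquad \Omega=\bx^TM_0\by+\tfrac12(E,\hat E).
\label{Om}
\end{equation}
Indeed, by (\ref{var}), the $R$-derivatives of $(E,\hat E)$ and of its $X$-gradient vanish when all $[E]_i=0$. So the second derivatives of $\Omega$ may be calculated at fixed $R$, and the mixed ones form the matrix $M$ of (\ref{sol}). We summarise.

\medskip
{\bf Theorem 2.} {\it The problem (\ref{GT}), (\ref{Gou}) has a smooth solution on $\cB$ if and only if $\tau$ has no zeros on $\cB$. The corresponding reduction is given by (\ref{K}), (\ref{Fred}) and (\ref{sol}). Up to reflections $R^i\to-R^i$, every regular reduction on $\cB$ has this form. Up to functions of $\bx$ and of $\by$, its $n$-phase solutions with $R^i_x\ne0$ are locally given by (\ref{Om}).}

\section{Two-component examples}

{\bf Example 1.} Let $S=R^1+R^2$ and
$$
\varphi_1=(e^S,-e^{-S})^T,\qquad \varphi_2=(e^S,e^{-S})^T,\qquad \lambda_1=1,\quad\lambda_2=-1.
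$$
This is a solution of (\ref{GT}) with $\beta_{12}=1$. Its $z$-flow is the system of nonlinear elasticity considered in \cite{FP}. For $\lambda=(k^2+1)/(k^2-1)$, the differential equations (\ref{Lax}) have the solution
$$
e^{kR^1+R^2/k}\big((1-k)e^S,\ (1+k)e^{-S}\big)^T,
$$
and $k\to-k$ gives a second one. Here $k$ is real or imaginary. Examples 1 and 2 of \cite{FP} are the cases $k=\pm1/3$ and $k=\pm\ii$. By Theorem 1, this family contains all nonconstant unimodular pairs of the system.

\medskip
{\bf Example 2.} Let $\lambda_1,\lambda_2$ be any distinct constants. Put $\beta=\beta_{12}$, $D=\sk{\varphi_1}{\varphi_2}=(\lambda_1-\lambda_2)\beta$ and $Q_i=\sk{\varphi_i}{\partial_i\varphi_i}$. Equations (\ref{GT}) imply $\partial_2Q_1=\partial_1Q_2=0$ and
$$
\partial_1\partial_2D=\beta^2D+\sk{\partial_1\varphi_1}{\partial_2\varphi_2},\qquad
D\sk{\partial_1\varphi_1}{\partial_2\varphi_2}=Q_1Q_2+\partial_1D\,\partial_2D.
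$$
If $Q_1Q_2\ne0$, a reparametrisation of the $R^i$ makes $Q_1Q_2=\pm(\lambda_1-\lambda_2)^2$. Then $u=\ln\beta^2$ satisfies
$$
\partial_1\partial_2u=2(e^u\pm e^{-u}).
$$
The lower sign gives the sinh-Gordon equation, and Example 1 is its vacuum solution.

\section{Multi-component examples}

{\bf Example 3.} When each $\lambda_i$ is constant and each $\alpha_i$ has a constant direction, the kernel (\ref{K}) has finite rank. This suggests the following family, which we verify directly.

Take distinct nonzero constants $\lambda_i$, and pairwise independent constant vectors $\alpha_i$ with nonzero first components. Put $\eta_i^T=\alpha_i^TJ/\lambda_i$ and $\ell_i=\alpha_i^T\bx+\eta_i^T\by$. Let $C$ be a constant symmetric matrix with an arbitrary diagonal and with
$$
C_{ij}=\frac{\sk{\alpha_i}{\alpha_j}}{\lambda_i-\lambda_j},\qquad i\ne j.
$$
Finally, take functions $F_i(\theta)=O(\theta^3)$ with $F_i'''(0)\ne0$. Near $X=0$, $\theta=0$, define $\theta_i(X)$ and $\Omega$ by
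\begin{equation}
\theta_i=\ell_i+\sum_jC_{ij}F_j'(\theta_j),\qquad
\Omega=\bx^T\by+\sum_iF_i(\theta_i)-\frac12\sum_{i,j}C_{ij}F_i'(\theta_i)F_j'(\theta_j).
\label{waves}
\end{equation}
Then
\begin{equation}
d(\Omega-\bx^T\by)=\sum_iF_i'(\theta_i)\,d\ell_i.
\label{dOm}
\end{equation}

Let $\Lambda=\mathrm{diag}(\lambda_i)$, $D=\mathrm{diag}(F_i'')$ and $V=(1-CD)^{-1}$. Let $\alpha,\eta$ be the $n\times2$ matrices with rows $\alpha_i^T,\eta_i^T$, and denote the rows of $V\alpha,V\eta$ by $\tilde\varphi_i^T,\tilde\chi_i^T$. We have
$$
d\theta_i=\tilde\varphi_i^Td\bx+\tilde\chi_i^Td\by,\qquad M=1+\alpha^TDV\eta.
$$
So $R^i=\theta_i$ satisfy equations of the form (\ref{flows}). Differentiation of $V$ gives
$$
\partial_j(\tilde\varphi_i,\tilde\chi_i)=(VC)_{ij}F_j'''\,(\tilde\varphi_j,\tilde\chi_j),\qquad
\partial_iM=F_i'''\,\tilde\varphi_i\tilde\chi_i^T.
$$
The first of these relations shows that the flows commute. From $\Lambda C-C\Lambda=\alpha J\alpha^T$ and $\Lambda\eta=\alpha J$ we obtain $\Lambda V\eta=V\alpha JM$, that is, $\lambda_i\tilde\chi_i^T=\tilde\varphi_i^TJM$. Hence $(\partial_iM)M^{-1}$ is traceless and $\det M=1$.

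Thus (\ref{waves}) is an $n$-phase solution, regular at the origin. It describes a superposition of $n$ plane waves with arbitrary profiles, and it is algebraic if the $F_i$ are polynomials.

\medskip
{\bf Remark.} Implicit solutions of a similar form were obtained from point-supported $\bar\partial$-data in \cite{BK,Bog}. Formal superpositions of self-dual plane waves are known as perturbiners \cite{RS,Mil}.

\medskip
{\bf Example 4.} In this example we work over $\mathbb C$ and put $\mathbf e=\sum\partial_i$. We recall from \cite{Du} the local description of semisimple solutions $\mathcal F$ of the equations of associativity, with no homogeneity imposed. They correspond to symmetric $\beta_{ij}$ such that $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$ for distinct $i,j,k$, and $\mathbf e\beta_{ij}=0$. Their flat directions, and hence their primary flows, correspond to the solutions of $\partial_jf_i=\beta_{ij}f_j$, $\mathbf ef_i=0$. The second derivative of $\mathcal F$ in the directions $f,g$ has the differential $\sum f_ig_i\,dR^i$.

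So a regular reduction consists of primary flows in canonical coordinates, with $M$ a block of the Hessian of $\mathcal F$, exactly when $\mathbf e\varphi_i=\mathbf e\chi_i=0$. Assume that $\mathbf e\varphi_i=0$, and set $L=\sum\varphi_i\varphi_i^TJ/\lambda_i$, so that $\mathbf eM=LM$. By (\ref{chi}), the condition $\mathbf e\chi_i=0$ says that $\varphi_i^TJ$ is a left eigenvector of $L$ with the eigenvalue $\lambda_i'/\lambda_i$. A traceless $2\times2$ matrix with three pairwise independent eigenvectors is zero. For $n\ge3$, the reductions in question are therefore precisely the solutions of (\ref{GT}) with
\begin{equation}
\lambda_i=\mathrm{const},\qquad \mathbf e\varphi_i=0,\qquad \sum_i\varphi_i\varphi_i^T/\lambda_i=0.
\label{WDVV}
\end{equation}

The first two conditions turn (\ref{GT}) into a compatible system of ODEs. It is generated by the commuting classical Gaudin Hamiltonians $\frac12\sum_{i\ne j}\sk{\varphi_i}{\varphi_j}^2/(\lambda_i-\lambda_j)$, $j=1,\dots,n$, see \cite{Ga}. Along these flows $\partial_iL=[\varphi_i\varphi_i^TJ/\lambda_i,L]$, so the third condition in (\ref{WDVV}) restricts only the initial values. It can be met by pairwise independent vectors if and only if $n\ge4$. Thus semisimple solutions of the equations of associativity produce solutions of (\ref{H}) for every $n\ge4$.

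\section{Completeness of the reductions}

Let $\Omega$ be a real analytic solution of (\ref{H}) near $X=0$. We shall approximate it by solutions of the form (\ref{waves}).

The class of $n$-phase solutions is preserved by unimodular linear changes of $\by$, by the addition of polynomials in $\bx$ or in $\by$, and by the scaling $\Omega\to\varepsilon^{-2}\Omega(\varepsilon X)$. So we may assume that $\Omega=\bx^T\by+\Phi$, where $\Phi=O(\varepsilon|X|^3)$ is holomorphic on a polydisc whose radius tends to infinity as $\varepsilon\to0$. The estimates in Steps 1 and 2 hold uniformly on any prescribed polydisc, once $\varepsilon$ is small enough.

Step 1 is a local version of Penrose's construction \cite{Pen}, with holomorphic discs as in \cite{LM}, normalised so as to retain the coordinates $X$. Step 2 combines a generating function of the type used in \cite{LR} with a plane wave decomposition in the manner of \cite{Wh}. The main difficulty is that the coefficients $C_{ij}$ become singular when the $\lambda_i$ accumulate. In Step 3 we overcome it by a choice of waves for which $C$ is, up to weights, an orthogonal projection.

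\medskip
{\bf Step 1. Darboux coordinates.} Put $\zeta=e^{\ii\sigma}$ and $\nu=\sin\sigma\cos\sigma=(\zeta^2-\zeta^{-2})/4\ii$. Below, $d$ acts on $X$ only. The form
\begin{align*}
\omega={}&\cos^2\!\sigma\,dx\wedge dz+\sin^2\!\sigma\,dy\wedge dt\\
&+\nu\,(a\,dx\wedge dy+p\,dx\wedge dt+q\,dz\wedge dy+b\,dz\wedge dt)
\end{align*}
is closed, and $\omega\wedge\omega=0$ by (\ref{H}). Introduce the vectors
$$
Z_0=\cos\sigma\,\bx-\sin\sigma\,J\by,\qquad Y=\cos\sigma\,J\Phi_{\bx}+\sin\sigma\,\Phi_{\by},\qquad
W=\zeta(Z_0-\nu\zeta^2Y).
$$
Both $W$ and $\zeta^2\omega$ are polynomials in $\zeta^2$. We have $\omega=dZ_0^1\wedge dZ_0^2+\nu\omega_1$, where
$$
\omega_1=dx\wedge d\Phi_x+dz\wedge d\Phi_z=d\Phi_y\wedge dy+d\Phi_t\wedge dt.
$$
These two expressions are the values of $-\zeta^2(dZ_0^1\wedge dY^2+dY^1\wedge dZ_0^2)$ at $\sigma=0$ and at $\sigma=\pi/2$. It follows that $\zeta^2\omega-dW^1\wedge dW^2$ is divisible by $(\zeta^4-1)^2$. Setting $\delta=\varepsilon|\zeta^4-1|^2$, we get
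$$
\zeta^2\omega=dW^1\wedge dW^2+O(\delta|X|),\qquad |\zeta|\le2.
$$

Let $S=\bx+\ii J\by$. Since $2\zeta Z_0=\bx-\ii J\by+\zeta^2S$, the functions $(W,S)$ are coordinates for all $|\zeta|\le2$. The kernel of $\zeta^2\omega$ is an integrable plane field of the form $dW=O(\delta|X|)\,dS$. Projection along its leaves to the surface $S=0$ gives first integrals $W_*=W+O(\delta|X|^2)$.

On $S=0$ we have $\zeta^2\omega=u(W)\,dW^1\wedge dW^2$ with $u=1+O(\delta|W|)$. Define $Z_+$ by
$$
\zeta Z_+=\Big(\int_0^{W_*^1}u(s,W_*^2)\,ds,\ \ W_*^2\Big)^T.
$$
Since $\omega$ is closed, it is the pull-back of its restriction to $S=0$, and so $\omega=dZ_+^1\wedge dZ_+^2$. The function $\zeta Z_+-W$ is holomorphic in $\zeta^2$ and $X$, and is $O(\delta|X|^2)$. It is therefore divisible by $(\zeta^4-1)^2$. Setting $Z_-(\sigma,X)=\overline{Z_+(\bar\sigma,\bar X)}$, we arrive at
\begin{equation}
\omega=dZ_\pm^1\wedge dZ_\pm^2,\qquad Z_\pm=Z_0-\nu\zeta^{\pm2}Y+\nu^2r_\pm.
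\label{Zpm}
\end{equation}
Here $r_+$ is a series in $\zeta^3,\zeta^5,\dots$ and $r_-$ is a series in $\zeta^{-3},\zeta^{-5},\dots$. Both are holomorphic and $O(\varepsilon|X|^2)$ for $|\mathrm{Im}\,\sigma|\le1/2$.

Let $\Pi_+$ and $\Pi_-$ select the positive and the negative powers of $\zeta$. From (\ref{Zpm}),
\begin{equation}
Z_+-Z_-=\nu^2g,\qquad g=-4\ii Y+r_+-r_-,\qquad Z_\pm=Z_0\pm\nu\,\Pi_\pm(\nu g).
\label{g}
\end{equation}

\medskip
{\bf Step 2. The generating function.} Put
$$
P=Z_+^1+\ii Z_+^2,\qquad Q=Z_-^1-\ii Z_-^2,\qquad g^\pm=g^1\pm\ii g^2,
$$
and let $P_0=Z_0^1+\ii Z_0^2$, $Q_0=Z_0^1-\ii Z_0^2$. Equating the two expressions for $\omega$ in (\ref{Zpm}) gives
$$
dP\wedge d(Q+\nu^2g^-)=d(P-\nu^2g^+)\wedge dQ.
$$
So the form $g^-dP-g^+dQ$ is closed; at the zeros of $\nu$ this holds by continuity. Write it as $4\,d\cH$, with $\cH=0$ at $X=0$. In the coordinates $(P,Q,S)$, the function $\cH$ does not depend on $S$:
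$$
\cH=\sum_{j+k\ge3}\cH_{jk}(\sigma)P^jQ^k.
$$
We may assume that $\cH$ is holomorphic and $O(\varepsilon)$ for $|P|,|Q|\le100$ and $|\mathrm{Im}\,\sigma|\le1/2$.

The functions $P,Q,g$ change sign under $\sigma\to\sigma+\pi$, so $\cH_{jk}(\sigma+\pi)=(-1)^{j+k}\cH_{jk}(\sigma)$. For real $\sigma$ and $X$ we have $Q=\bar P$ and $\bar g=-g$. So $\cH$ is real there, and $\overline{\cH_{jk}}=\cH_{kj}$ for real $\sigma$. Formulae (\ref{g}) become
\begin{equation}
P=P_0-4\nu\,\Pi_+(\nu\cH_Q),\qquad Q=Q_0-4\nu\,\Pi_-(\nu\cH_P).
\label{RH}
\end{equation}

Further, $\cH_P\,dP_0+\cH_Q\,dQ_0=\frac{\ii}2\sk{g}{dZ_0}$. Since $Z_0$ contains only $\zeta^{\pm1}$, the terms $r_\pm$ do not contribute to the mean value of this form over $\sigma$. The mean value of $2\sk{Y}{dZ_0}$ is $d\Phi$. Hence
\begin{equation}
d\Phi=\frac1{2\pi}\int_0^{2\pi}(\cH_P\,dP_0+\cH_Q\,dQ_0)\,d\sigma.
\label{dPhi}
\end{equation}

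Now introduce a second angle $\gamma$, and set
$$
\Theta=\tfrac12(e^{-\ii\gamma}P+e^{\ii\gamma}Q),\qquad \ell=\tfrac12(e^{-\ii\gamma}P_0+e^{\ii\gamma}Q_0),
$$
$$
F(\sigma,\gamma,\theta)=\sum_{j+k\ge3}\binom{j+k}{j}^{-1}\cH_{jk}(\sigma)\,e^{\ii(j-k)\gamma}(2\theta)^{j+k}.
$$
From here on $X$ lies in the unit polydisc and $|\mathrm{Im}\,\sigma|,|\mathrm{Im}\,\gamma|\le1/2$. Then $|P|,|Q|\le5$ and $|\Theta|\le6$. The function $F$ is real for real arguments, and it is holomorphic and $O(\varepsilon)$ for $|\theta|\le8$. We fix $\varepsilon$ so small that $|F_{\theta\theta}|\le1/4$ for $|\theta|\le7$.

By the binomial formula, the mean value of $F(\sigma,\gamma,\Theta)$ over $\gamma$ is $\cH$. Differentiating this identity in $P$ and $Q$, we find that
\begin{equation}
f(\sigma,\gamma):=F_\theta(\sigma,\gamma,\Theta)=2\cH_Pe^{\ii\gamma}+2\cH_Qe^{-\ii\gamma}+(\text{other harmonics in }\gamma).
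\label{f}
\end{equation}
By (\ref{dPhi}), $d\Phi$ is the mean value of $f\,d\ell$ over both angles. The function $f$ changes sign when either angle is shifted by $\pi$. Therefore
\begin{equation}
\nu f=\sum_{m,l\ \mathrm{odd}}f_{ml}\,e^{\ii(m\sigma+l\gamma)},\qquad f_{ml}=O\big(e^{-(|m|+|l|)/2}\big).
\label{Four}
\end{equation}

\medskip
{\bf Step 3. The choice of waves.} For large $n$ there are at least three primes between $\sqrt n/2$ and $\sqrt n$, and at most two of them divide $n$. Let $N$ be one which does not. For $j=1,\dots,n$ put
$$
\sigma_j=\sigma_0+\frac{\pi j}{n},\qquad \gamma_j=N\sigma_j,\qquad \lambda_j=-\cot\sigma_j,\qquad
\alpha_j=\cos\sigma_j\begin{pmatrix}\cos\gamma_j\\ \sin\gamma_j\end{pmatrix}.
$$
A subscript $j$ on $\nu,\ell,\Theta,f$ will denote the value at $(\sigma_j,\gamma_j)$. We choose a real $\sigma_0$ such that all $\nu_j\cos\gamma_j\ne0$. The $\gamma_j$ are distinct modulo $\pi$, so these data meet the requirements of Example 3. The linear forms of that example coincide with the present $\ell_j$, and
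$$
C_{jk}=-\nu_j\nu_k\,\frac{\sin N(\sigma_j-\sigma_k)}{\sin(\sigma_j-\sigma_k)}.
$$
On the diagonal we take $C_{jj}=-N\nu_j^2$.

Equip $\mathbb C^n$ with the norm $\|u\|^2=\frac1n\sum|u_j|^2$. The unit vectors $E_m=(e^{\ii m\sigma_j})_{j=1}^n$ and $E_{m'}$ are orthogonal whenever $m-m'$ is even and not divisible by $2n$. Recall that $\sin N\sigma/\sin\sigma=\sum e^{\ii m\sigma}$, summed over $m=1-N,3-N,\dots,N-1$. Hence
$$
C=-n\,\nu\,\Pi\,\nu,
$$
where $\nu$ stands for $\mathrm{diag}(\nu_j)$ and $\Pi$ is the orthogonal projection onto the span of these $E_m$. In particular, $\|C\|\le n$.

At the points $(\sigma_j,\gamma_j)$, the harmonic $e^{\ii(m\sigma+l\gamma)}$ in (\ref{Four}) becomes $E_{m+Nl}$. Let $|m|,|l|<N$, so that $|m+Nl|<N^2\le n$. Then $\Pi$ fixes this vector if $|m+Nl|<N$, and annihilates it otherwise. The first case occurs exactly for $l=1$, $m<0$ and for $l=-1$, $m>0$. The remaining terms of (\ref{Four}) contribute $O(e^{-N/2})$. In view of (\ref{f}),
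$$
\Pi(\nu f)=2e^{\ii\gamma}\Pi_-(\nu\cH_P)+2e^{-\ii\gamma}\Pi_+(\nu\cH_Q)+O(e^{-N/2})
$$
as vectors in $\mathbb C^n$. Comparison with (\ref{RH}) gives
\begin{equation}
\big\|\Theta-\ell-\tfrac1nCf\big\|=O(e^{-N/2}).
\label{res}
\end{equation}

The form $f\,d\ell$ has only even harmonics $(m,l)$, with the same decay as in (\ref{Four}). Among those with $|m|,|l|<N$, only $m=l=0$ has a nonzero sum over $j$. Thus
\begin{equation}
\frac1n\sum_jf_j\,d\ell_j=d\Phi+O(e^{-N/2}).
\label{quad}
\end{equation}
Both estimates are uniform in $X$.

\medskip
{\bf Step 4. The exact solution.} Let $nF_j(\theta)$ be the Taylor polynomial of degree $N$ of $F(\sigma_j,\gamma_j,\theta)$. If its cubic term vanishes, add $e^{-N}\theta^3$ to it. Then $nF_j-F(\sigma_j,\gamma_j,\cdot)=O(e^{-N/2})$ for $|\theta|\le8$.

Consider the map $\theta\mapsto\ell+C\big(F_j'(\theta_j)\big)_{j=1}^n$ on the ball $\|\theta-\Theta\|\le n^{-1/2}$. In this ball $|\theta_j|\le7$, so $|nF_j''|\le1/2$ for large $n$, and the map has Lipschitz constant at most $1/2$. By (\ref{res}), it moves the centre by $O(e^{-N/2})$. For large $n$ it is therefore a contraction of the ball into itself.

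The iterates of $\Theta$ converge, uniformly in $X$, to a fixed point $\theta(X)$ with $\|\theta-\Theta\|=O(e^{-N/2})$. This function is holomorphic in the unit polydisc, real for real $X$, and zero at $X=0$. So it continues the solution of Example 3 to the whole polydisc. Let $\Omega_n$ be the corresponding potential (\ref{waves}). By (\ref{dOm}) and (\ref{quad}),
$$
d\Omega_n-d\Omega=\frac1n\sum_j\big(nF_j'(\theta_j)-f_j\big)\,d\ell_j+O(e^{-N/2})=O(e^{-N/2}).
$$
Both potentials vanish at the origin, and $N\ge\sqrt n/2$. Undoing the normalisation of $\Omega$, we obtain the following result.

\medskip
{\bf Theorem 3.} {\it Let $\Omega$ be a real analytic solution of (\ref{H}) near the origin. There are a polydisc $U\subset\mathbb C^4$ centred at the origin and, for every large $n$, a real algebraic $n$-phase solution $\Omega_n$, regular at the origin and holomorphic in $U$, such that}
$$
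\sup_U|\Omega-\Omega_n|=O\big(e^{-\sqrt n/4}\big).
$$

{\bf Remark.} Regularity is asserted at the origin, and by analyticity it holds on a dense open subset of the real points of $U$. At the remaining points the speeds $\mu^i$ may coincide or become infinite, although $\Omega_n$ and its phases stay analytic.

\section{Optimality of the rate of approximation}

Theorem 3 uses only the special reductions of Example 3. We now show that the general reduction does no better. The tool is Warren's theorem, which was devised for lower bounds of this kind \cite{Wa}. We use it in the form given in \cite{Al}: {\it $m$ real polynomials of degree at most $d$ in $l\le m$ variables realise at most $(8edm/l)^l$ sign patterns in $\{-,0,+\}^m$.}

\medskip
{\bf Jets of $n$-phase solutions.} Let $k=\lceil10\sqrt n\,\rceil$. For an $n$-phase solution defined near $X=0$, consider the $l=4+4n(k+1)$ scalar quantities
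\begin{equation}
M,\qquad \partial_i^r\varphi_i,\qquad \partial_i^r\lambda_i,\qquad \partial_x^{r+1}R^i,\qquad 0\le r\le k.
\label{par}
\end{equation}
Together with the reciprocals of $H_i$, $\lambda_i$ and $\lambda_i-\lambda_j$, we call them generators. By (\ref{dM}) and (\ref{chi}), the speeds $\mu^i,w^i,v^i$ are polynomials in the generators.

By (\ref{GT}), for $j\ne i$ the derivative $\partial_j\partial_i^r\varphi_i=\partial_i^r(\beta_{ij}\varphi_j)$ is a polynomial of degree at most $3r+4$ in generators of order at most $r$. The first $R$-derivatives of $M$ and of the reciprocals are polynomials of bounded degree. So every $R$-derivative of order at most $k$ of $b$, or of a speed, is a polynomial of degree $O(k^2)$ in the generators.

By (\ref{flows}), an $X$-derivative of $b$ of order at most $k$ is a sum of products of at most $k+1$ such $R$-derivatives and at most $k$ factors $\partial_x^rR^i$, $r\le k$. It is thus a universal polynomial of degree $O(k^3)$ in the generators.

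Clear the denominators by an even power $\Delta$ of $\prod_iH_i\lambda_i\prod_{i<j}(\lambda_i-\lambda_j)$. The Taylor coefficients of orders $1,\dots,k$ of the function $b|_{y=-x}$ of $x,z,t$ then take the form $A_s/\Delta$. Here $A_s$ and $\Delta$ are universal polynomials, of degree at most $d=O(n^2k^3)$, in the values of (\ref{par}) at the origin, and $\Delta>0$. There are at least $k^3/6\ge2l$ of these coefficients. We select $2l$ of them, and let $\Sigma_n\subset\mathbb R^{2l}$ be the set of their values on all $n$-phase solutions.

Put $B=2000d$, and apply Warren's bound to the polynomials $A_s-(j/B)\Delta$, $0\le j\le B$. A sign pattern fixes the position of each coordinate relative to the points $j/B$. Hence the part of the unit cube lying within distance $1/B$ of $\Sigma_n$, in the maximum norm, has volume at most
\begin{equation}
\big(16ed(B+1)\big)^l\,(3/B)^{2l}\le2^{-l}.
\label{vol}
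\end{equation}

\medskip
{\bf A solution which is hard to approximate.} Let $b_0(x,z,t)$ be a power series with constant term $1$, whose other coefficients are independent and uniformly distributed in $[0,1]$. By (\ref{vol}) and the Borel--Cantelli lemma, almost surely its selected coefficients lie at distance at least $1/B$ from $\Sigma_n$ for all large $n$. Fix such a series; it converges in the open unit polydisc.

Choose an analytic function $\Phi_0(x,z,t)$ with $\partial_z\partial_t\Phi_0=b_0-1$. Put $\Omega=\bx^T\by+\Phi$, and prescribe $\Phi=\Phi_0$, $\Phi_y=0$ on the hyperplane $x+y=0$. In the variables $x,z,t,x+y$, the equation $\Omega_{xy}=(1+\Omega_{xt}\Omega_{zy})/\Omega_{zt}$ has Cauchy--Kovalevskaya form. So there is a real analytic solution $\Omega$ of (\ref{H}) with $b|_{y=-x}=b_0$.

Let $n$ be large, and let $\Omega_n$ be any $n$-phase solution. Some Taylor coefficient of order at most $k$ of $(\Omega-\Omega_n)_{zt}|_{y=-x}$ has modulus at least $1/B$. If both potentials are holomorphic in a polydisc $U$ of radius $r\le1$, Cauchy's inequalities give
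$$
\sup_U|\Omega-\Omega_n|\ge\frac{r^{k+2}}{(k+1)^2B}.
$$
Since $k=O(\sqrt n)$ and $B$ grows polynomially in $n$, we have proved our last result.

\medskip
{\bf Theorem 4.} {\it There is a real analytic solution $\Omega$ of (\ref{H}) with the following property. For every sufficiently small polydisc $U$ centred at the origin there is a constant $c_U$ such that, for all large $n$,
$$
\sup_U|\Omega-\Omega_n|\ge e^{-c_U\sqrt n}
$$
for every $n$-phase solution $\Omega_n$ which is regular at the origin and holomorphic in $U$.}

\medskip
Thus the number of phases needed to reproduce an analytic solution with accuracy $\epsilon$ is $O(\ln^2(1/\epsilon))$, and in general this order is exact.

\end{document}
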